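\documentclass[11pt,fleqn]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\si}{\mathbin{|}}
\newcommand{\h}{\m{h}}
\newcommand{\I}{\m{i}}
\newcommand{\N}{\m{N}}
\newcommand{\nil}{\m{o}}
\newcommand{\AC}{\m{AC}}
\newcommand{\ac}{=_{\AC}}
\newcommand{\gap}{>_{\m{gap}}}
\newcommand{\mul}{\m{mul}}
\newcommand{\lex}{\m{lex}}
\newcommand{\rt}{\m{root}}
\newcommand{\dc}{\m{dc}}
\newcommand{\len}{\m{len}}
\newcommand{\dn}[1]{{\downarrow_{#1}}}
\newcommand{\nR}[1]{\xrightarrow{\,#1\,}}
\newcommand{\xB}{\mathcal{B}}
\newcommand{\xH}{\mathcal{H}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\CA}{\Pi^1_1\textup{-}\m{CA}_0}
\newcommand{\CABI}{\Pi^1_1\textup{-}\m{CA}+\m{BI}}
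\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Hydra Battles and the Gap Path Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce the gap path order, a syntactic AC-compatible reduction order on
first-order terms. It extends the recursive path order, contains gap embedding,
and is decidable in polynomial time. It orients the encoding of the Kirby--Paris
Hydra battle by Hirokawa and Middeldorp directly, without sorts, labeling or
ordinals, and it also handles Buchholz's battle. We determine its strength: the
derivational complexities of the finite rewrite systems it orients are provably
total in $\CA$, and every provably total function of that theory is eventually
dominated by one of them.
\end{abstract}

\section{Introduction}

In the game of Kirby and Paris, a Hydra is a finite tree and its leaves are its
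heads. Hercules removes one head per round. Hydra answers by multiplying the
branch that carried it, with more copies in every round. Hercules wins whatever
he does, but Peano arithmetic cannot prove this~\cite{KP82}.
Buchholz~\cite{B87} put labels on the nodes and let Hydra grow in height as
well. Hercules still wins, and now even the impredicative theory $\CABI$ cannot
prove it.

These battles mark the limits of termination methods for term rewriting. The
classical syntactic orders only handle systems with multiply recursive
derivation lengths~\cite{H92,W95,L01}, and so do basic forms of the dependency
pair framework~\cite{MS11}. Automated ordinal interpretations~\cite{ZWM15} go
further, using ordinals below $\varepsilon_0$. Hirokawa and
Middeldorp~\cite{HM25} gave a rewrite system $\xH$ with an AC symbol that models
all strategies in the Kirby--Paris battle. Their termination proof passes
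through type introduction, a hand-made ordinal algebra and an infinite labeled
system. They report that termination tools fail on $\xH$, leave the termination
of a close variant open, and ask about Buchholz's battle.

Behind these questions lies an older one. The recursive path order~\cite{D82} is
the termination method that corresponds to Kruskal's tree theorem. In
Problem~100 of the RTA list, Dershowitz~\cite{D02} asks for methods based on the
much stronger gap-embedding theorems of Friedman~\cite{S85} and
K\v{r}\'{\i}\v{z}~\cite{K89}. Takeuti's ordinal diagrams are the natural
candidate, but they have resisted being turned into a reduction
order~\cite{OT19}.

In this article we construct such an order, the \emph{gap path order}, and prove
the following.
\begin{enumerate}
\item It is an AC-compatible reduction order that contains gap embedding. Terms
are compared in polynomial time, and orientability of a finite system is in NP
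(Theorems~\ref{thm:main}, \ref{thm:embedding} and~\ref{thm:np}).
\item It orients all rules of $\xH$, and it settles the open variant
(Theorems~\ref{thm:H} and~\ref{thm:variant}).
\item It orients a rewrite system for Buchholz's battle, which is finite when the
labels are bounded by a natural number (Theorem~\ref{thm:B}).
\item On finite systems its strength is exactly that of $\CA$
(Theorem~\ref{thm:strength}). So a method with certificates that can be checked
in polynomial time reaches the ordinal $\psi_0(\Omega_\omega)$ of that theory.
\end{enumerate}

We fix notation in Section~\ref{sec:prelim}. The order is defined in
Section~\ref{sec:order}, with its combinatorial properties deferred to the
appendix, and shown to be well-founded in Section~\ref{sec:wf}. The two battles
are treated in Sections~\ref{sec:KP} and~\ref{sec:Buchholz}, and derivation
lengths in Section~\ref{sec:dc}. Section~\ref{sec:related} traces the origin of
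the ingredients and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

Terms are unsorted first-order terms, and $|t|$ is the number of symbols in $t$.
Some binary function symbols are declared associative and commutative, and $\ac$
is the congruence they induce. For a term rewrite system (TRS) $\xR$ we write
$\to_{\xR/\AC}$ for ${\ac}\cdot{\to_\xR}\cdot{\ac}$, and we call $\xR$ \emph{AC
terminating} if this relation is well-founded. An \emph{AC-compatible reduction
order} is a well-founded strict order $>$ that is closed under contexts and
substitutions and satisfies ${\ac}\cdot{>}\cdot{\ac} \subseteq {>}$. It
\emph{orients} $\xR$ if $\xR \subseteq {>}$, and then $\xR$ is AC terminating.

Let $>$ be a relation that is compatible with an equivalence $\approx$. For
finite multisets we write $M >^\mul N$ if $M = M_1 \uplus M_2$ and
$N = N_1 \uplus N_2$, where $M_1$ and $N_1$ are equal up to $\approx$, $M_2$ is
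non-empty, and each element of $N_2$ is smaller than some element of $M_2$. This
extension preserves strict orders and their well-foundedness~\cite{DM79}.

For a finite AC terminating TRS $\xR$ over a finite signature, the
\emph{derivational complexity} $\dc_{\xR/\AC}(n)$ is the maximal length of a
$\to_{\xR/\AC}$ sequence that starts from a term of size at most $n$. We write
$\dc_\xR$ for the same notion without AC steps. A function is \emph{provably
total} in a theory if the theory proves $\forall x\,\exists y\,\varphi(x,y)$ for
some $\Sigma^0_1$ definition $\varphi$ of its graph. We refer to~\cite{S09} for
the theories $\m{ACA}_0$ and $\CA$, and to~\cite{BFPS81} for $\CABI$ and the
theories $\m{ID}_\nu$ of iterated inductive definitions. They are only used in
Section~\ref{sec:dc}.

\section{The Gap Path Order}
\label{sec:order}

We add two devices to the recursive path order. First, every argument position
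has a level. There is one order $>_i$ for each level $i$, and it treats only
arguments of level at least $i$ as subterms. Second, a symbol may be
\emph{transient}. Above its level such a symbol is replaced by its last
argument. It can therefore carry data through a term without being noticed by
the higher orders.

\begin{defi}
A \emph{gap structure} for a signature consists of
\begin{itemize}
\item a well-ordered set $\Lambda$ of \emph{levels} with least element $\bot$ and
greatest element $\top$,
\item a level $\lambda(f,j)$ for every argument position $j$ of every symbol $f$,
\item a set of \emph{transient} symbols $f$, each with an arity $n \geq 1$ and a
level $\mu(f) < \top$ such that $\lambda(f,n) = \top$ and
$\lambda(f,j) = \mu(f)$ for $j < n$,
\item a \emph{status} $\lex$ or $\mul$ for every symbol, where $\mul$ is allowed
only if all argument positions have level $\top$, and
\item a \emph{precedence}, that is, a well-founded strict order $>$ on the symbols.
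\end{itemize}
AC symbols must have status $\mul$, must not be transient, and must be minimal
in the precedence.
\end{defi}

We write $i^+$ for the successor of a level $i < \top$, and $i \wedge k$ for the
minimum of two levels. A level \emph{occurs} in a term if it equals
$\lambda(f,j)$ or $\mu(f)$ for a symbol $f$ of that term. A subterm of $t$ is an
\emph{$i$-subterm} if all argument positions on the path to it have level at
least $i$. It is an \emph{$i$-section} if moreover the path is non-empty and its
last position has level exactly $i$.

\begin{defi}
A symbol $f$ is \emph{erased} at level $i$ if it is transient and $\mu(f) < i$.
We put $\pi_i(x) = x$ for variables $x$ and
\[
\pi_i(f(t_1,\dots,t_n)) =
\begin{cases}
\pi_i(t_n) & \text{if $f$ is erased at level $i$} \\
f(\pi_{i \wedge \lambda(f,1)}(t_1),\dots,\pi_{i \wedge \lambda(f,n)}(t_n))
& \text{otherwise}
\end{cases}
\]
We write $s \approx_i t$ if $\pi_i(s) \ac \pi_i(t)$.
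\end{defi}

\begin{lem}
\label{lem:approx}
The equivalences $\approx_i$ have the following properties.
\begin{enumerate}
\item The relation $\approx_\bot$ is $\ac$, and
${\approx_i} \subseteq {\approx_k}$ for $i \leq k$. Moreover
$t \approx_i \pi_i(t)$.
\item Each $\approx_i$ is closed under substitutions.
\item Let $C = f(\dots,\Box,\dots)$ with the hole at position $j$ and $f$ not
erased at level $i$. Then $C[s] \approx_i C[t]$ if and only if
$s \approx_{i \wedge \lambda(f,j)} t$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\pi_\bot$ is the identity and every $\pi_i$ preserves $\ac$. Induction
on $t$ gives $\pi_i(\pi_k(t)) = \pi_{\max(i,k)}(t)$ and
$\pi_i(t\sigma) = \pi_i(\pi_i(t)\sigma)$. This yields (1) and (2). Statement (3)
holds because equal arguments can be cancelled modulo AC.
\end{proof}

Let $t\dn{i}$ be the subterm of $t$ that is reached by passing to the last
argument as long as the root symbol is erased at level $i$. Its root symbol is
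denoted by $\rt_i(t)$. The multiset $\nabla^i(t)$ of \emph{$i$-arguments} is
empty if $t\dn{i}$ is a variable. If $t\dn{i} = f(t_1,\dots,t_n)$ then
\[
\nabla^i(t) = \biguplus_{\lambda(f,j)\,\geq\, i} \nabla^i_f(t_j)
\qquad\text{where}\qquad
\nabla^i_f(u) =
\begin{cases}
\nabla^i(u) & \text{if $f$ is an AC symbol and $\rt_i(u) = f$} \\
\{u\} & \text{otherwise}
\end{cases}
\]
So $\rt_i(t)$ is the root of $\pi_i(t)$, and $\pi_i$ maps $\nabla^i(t)$ onto the
flattened arguments of $\pi_i(t)$ that have level at least $i$. The
$i$-arguments are proper $i$-subterms. For $i < \top$ we often use two further
observations. Every $i$-argument of $t$ is an $i$-section or an $i^+$-subterm of
$t$, and every $i$-section of $t$ is an $i$-subterm of an $i$-argument of $t$.
Both hold because all positions on the path to an $i$-argument, except possibly
the last, have level $\top$.

We first assume that $\Lambda$ is finite.

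\begin{defi}
\label{def:order}
Terms $s$ and $t$ are \emph{tied above $i$} if $i = \top$ or
$s \approx_{i^+} t$. The relations $>_i$ are defined simultaneously, with
$\geq_i$ denoting the union of $>_i$ and $\approx_i$. We have $s >_i t$ if
\begin{enumerate}
\item[(1)] $s' \geq_i t$ for some $s' \in \nabla^i(s)$, or
\item[(2)] $s\dn{i} = f(s_1,\dots,s_m)$, $t\dn{i} = g(t_1,\dots,t_n)$,
$s >_i t'$ for all $t' \in \nabla^i(t)$, and
\begin{enumerate}
\item[(a)] $i < \top$ and $s >_{i^+} t$, or
\item[(b)] $s$ and $t$ are tied above $i$ and $f > g$, or
\item[(c)] $s$ and $t$ are tied above $i$, $f = g$, and the arguments decrease.
\end{enumerate}
\end{enumerate}
For status $\mul$, the arguments decrease if
$\nabla^i(s) >_i^\mul \nabla^i(t)$, where equality is taken up to $\approx_i$.
For status $\lex$, they decrease if there is a $j$ with
$s_j >_{i \wedge \lambda(f,j)} t_j$ and $s_p \approx_{i \wedge \lambda(f,p)} t_p$
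for all $p < j$.
\end{defi}

The recursion is on $|s| + |t|$ and then on the number of levels above $i$. Case
(2a) moves to a higher level and case (2c) may return to a lower one. The
following theorem is proved in the appendix.

\begin{thm}
\label{thm:properties}
For every level $i$ the following statements hold.
\begin{enumerate}
\item The relation $>_i$ is a strict order and compatible with $\approx_i$.
\item If $t'$ is an $i$-subterm of $t$ then $t \geq_i t'$. The inequality is
strict if some symbol above $t'$ is not erased at level $i$.
\item The relation $>_i$ is closed under substitutions.
\item Let $C = f(\dots,\Box,\dots)$ with the hole at position $j$. If
$s \geq_l t$ for all $l \leq \lambda(f,j)$ then $C[s] \geq_i C[t]$.
\item If $i < \top$, $s >_{i^+} t$, and $s >_i t'$ for all $i$-sections $t'$ of
$t$, then $s >_i t$.
\item If $i < \top$ does not occur in $s$ and $s >_i t$, then $s >_{i^+} t$.
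\end{enumerate}
\end{thm}

Consider terms in which a level $l < \top$ does not occur. On these terms $>_l$
and $>_{l^+}$ coincide by (5) and (6), and so do $\approx_l$ and
$\approx_{l^+}$. An induction along Definition~\ref{def:order} then shows that
deleting $l$ from $\Lambda$ does not change the other relations $>_i$ on these
terms.

This allows us to drop the assumption that $\Lambda$ is finite. We evaluate
$s >_i t$ in any finite subset of $\Lambda$ that contains $i$, $\top$ and the
levels occurring in $s$ and $t$. The clauses of Definition~\ref{def:order} and
Theorem~\ref{thm:properties} remain valid, since each instance concerns finitely
many terms and we may put $i^+$ into the subset. Moreover, for $i < k$,
\begin{equation}
\label{eq:skip}
s >_i t \iff s >_k t \qquad
\text{if no level in $[i,k)$ occurs in $s$ or $t$.}
\end{equation}

\begin{defi}
The \emph{gap path order} is defined as follows: $s \gap t$ if $s \neq_\AC t$
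and $s \geq_i t$ for all $i \in \Lambda$.
\end{defi}

With a single level and no AC symbols, this is the recursive path order with
status. With a single level and status $\mul$ throughout, it is the order AC-MPO
of~\cite{HM25}.

\begin{thm}
\label{thm:main}
For every gap structure, $\gap$ is an AC-compatible reduction order.
\end{thm}

The proof is given in Section~\ref{sec:wf}. We first show how the order is used.

\begin{lem}
\label{lem:criterion}
Suppose $s >_k t$, and $s >_i t'$ for all $i < k$ and all $i$-sections $t'$ of
$t$. Then $s >_i t$ for all $i \leq k$. If moreover $s$ and $t$ are tied above
$k$ then $s \gap t$.
\end{lem}

\begin{proof}
Pass to a finite set of levels and apply Theorem~\ref{thm:properties}(5)
repeatedly. The second claim follows with Lemma~\ref{lem:approx}(1).
\end{proof}

\begin{exa}
The rule $\m{f}(\m{f}(x)) \to \m{f}(\m{g}(\m{f}(x)))$ is not oriented by any
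simplification order. Take two levels, $\lambda(\m{f},1) = \top$,
$\lambda(\m{g},1) = \bot$ and $\m{f} > \m{g}$. The term $\m{g}(\m{f}(x))$ has no
$\top$-arguments, so $\m{f}(x) >_\top \m{g}(\m{f}(x))$ by (2b). Hence the rule
decreases at level $\top$ by (2c). The only $\bot$-section of its right-hand
side is $\m{f}(x)$, a proper subterm of its left-hand side. By
Lemma~\ref{lem:criterion} the rule is oriented.
\end{exa}

\emph{Gap embedding} is generated by the rules
\begin{align*}
f(x_1,\dots,g(y_1,\dots,y_m),\dots,x_n) &\to f(x_1,\dots,y_p,\dots,x_n)
&& \text{if $\lambda(g,p) \geq \lambda(f,j)$} \\
g(y_1,\dots,y_m) &\to y_p && \text{if $\lambda(g,p) = \top$}
\end{align*}
where $j$ is the position of $g$ below $f$. So a path may be contracted to its
first edge if no edge on it has a smaller level. This is the gap condition
of~\cite{S85,K89}, stated for terms.

\begin{thm}
\label{thm:embedding}
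The gap path order contains gap embedding.
\end{thm}

\begin{proof}
We have $g(y_1,\dots,y_m) \geq_l y_p$ for all $l \leq \lambda(g,p)$ by
Theorem~\ref{thm:properties}(2). This settles the second kind of rule, and the
first kind follows by Theorem~\ref{thm:properties}(4).
\end{proof}

\begin{thm}
\label{thm:np}
Given terms $s$ and $t$ and a finite gap structure, $s \gap t$ is decidable in
polynomial time. The problem whether a finite TRS is oriented by some gap path
order is in NP.
\end{thm}

\begin{proof}
The relations $\approx_i$ are decided by flattening and sorting. We tabulate
$s' >_i t'$ for all subterms $s'$ of $s$, subterms $t'$ of $t$ and levels $i$,
following the recursion. Since $>_i$ is a strict order, a multiset comparison
amounts to cancelling equivalent elements and comparing the remaining ones
pairwise. For the second claim, levels other than $\top$ that do not occur in
the TRS can be deleted. So it suffices to guess a gap structure of polynomial
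size.
\end{proof}

\section{Well-Foundedness}
\label{sec:wf}

We give a direct proof, which covers infinite signatures and is formalized in
Section~\ref{sec:dc}. It adapts the accessibility proof for ordinal
diagrams~\cite{T87}.

\begin{defi}
Sets of terms $X_i$ and $W_i$ are defined by recursion on $i \in \Lambda$. A term
belongs to $X_i$ if, for every $l < i$, all its $l$-sections belong to $W_l$. It
belongs to $W_i$ if it belongs to $X_i$ and starts no infinite $>_i$-descending
sequence within $X_i$.
\end{defi}

Clearly $X_k \subseteq X_i$ for $i \leq k$. For $l < i$, an $l$-section of an
$i$-subterm of $t$ is an $l$-section of $t$, so $X_i$ is closed under
$i$-subterms. If $s \in W_i$, $t \in X_i$ and $s \geq_i t$ then $t \in W_i$.
Hence $W_i$ is closed under $i$-subterms too.

\begin{lem}
\label{lem:good}
Let $s \in X_i$ and $\nabla^i(s) \subseteq W_i$. If $i < \top$, assume in
addition that every $t \in X_{i^+}$ with $s >_{i^+} t$ belongs to $W_i$. Then
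$s \in W_i$.
\end{lem}

\begin{proof}
Fix $i$ and call a term \emph{good} if it satisfies these assumptions. If
$s\dn{i}$ is a variable then $s$ is minimal with respect to $>_i$. So let
$s\dn{i} = f(s_1,\dots,s_m)$. If $f$ has status $\lex$ then
$s_j \in W_{i \wedge \lambda(f,j)}$ for all $j$. Indeed, either $s_j$ is an
$i$-argument, or $\lambda(f,j) < i$ and $s_j$ is a $\lambda(f,j)$-section of
$s \in X_i$. If $f$ has status $\mul$ then (2c) compares multisets over $W_i$.
Hence the comparison of roots and arguments in (2b) and (2c) is well-founded on
good terms, and we use induction along it.

It suffices to show $t \in W_i$ for all $t \in X_i$ with $s >_i t$. We do so by
a side induction on $|t|$. In case (1) we have $s' \geq_i t$ for some
$s' \in W_i$, so $t \in W_i$. In case (2) the side induction hypothesis gives
$\nabla^i(t) \subseteq W_i$, and there are two possibilities.
\begin{itemize}
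\item Suppose (2a) holds. Every $i$-section of $t$ is an $i$-subterm of an
$i$-argument and thus belongs to $W_i$. So $t \in X_{i^+}$, and the additional
assumption yields $t \in W_i$.
\item Suppose (2b) or (2c) holds. Since $s$ and $t$ are tied above $i$, the term
$t$ is good. The main induction hypothesis yields $t \in W_i$. \qedhere
\end{itemize}
\end{proof}

\begin{lem}
\label{lem:descent}
If $i < k$ then $W_k \subseteq W_i$.
\end{lem}

\begin{proof}
We use an outer induction on $k$.

First let $k = l^+$. It suffices to show $s \in W_l$ for all $s \in W_k$. We use
induction on $s$, ordered by $>_k$ and, among $\approx_k$-equivalent terms, by
size. Let $s'$ be an $l$-argument of $s$. If $s'$ is an $l$-section then
$s' \in W_l$ because $s \in X_k$. Otherwise $s'$ is a proper $k$-subterm. Then
$s' \in W_k$ and $s \geq_k s'$, so $s' \in W_l$ by the induction hypothesis.
Likewise, every $t \in X_k$ with $s >_k t$ belongs to $W_k$ and hence to $W_l$.
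Lemma~\ref{lem:good} yields $s \in W_l$.

Next let $k$ be a limit. We show that $s \in W_k$ belongs to $W_i$ for all
$i < k$, by a main induction along $>_k$. Choose $h < k$ such that no level in
$[h,k)$ occurs in $s$. We claim:
\[
\text{if $h \leq i < k$, $t \in X_i$ and $s >_i t$ then $t \in W_i$.}
\]
The claim gives $s \in W_i$ for $h \leq i < k$, and the outer induction
hypothesis then covers $i < h$. We prove it by a side induction on $|t|$ and
then on the number of levels in $[i,k)$ that occur in $t$.
\begin{itemize}
\item If there is no such level then $t \in X_k$, and $s >_k t$ by
\eqref{eq:skip}. So $t \in W_k$, and the main induction hypothesis yields
$t \in W_i$.
\item Otherwise let $l$ be the least one. Then $t \in X_l$, and $s >_l t$ by
\eqref{eq:skip}. Every $l$-section $t'$ of $t$ satisfies $t' \in X_l$ and
$s >_l t'$, so $t' \in W_l$ by the side induction hypothesis. Hence
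$t \in X_{l^+}$. Theorem~\ref{thm:properties}(6) gives $s >_{l^+} t$. We have
$l^+ < k$, and fewer levels of $t$ lie in $[l^+,k)$ than in $[i,k)$. So
$t \in W_{l^+}$ by the side induction hypothesis, and $t \in W_i$ by the outer
one. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $t$ that $t \in W_i$ for all $i$. As this holds for the
proper subterms of $t$, we have $t \in X_\top$ and
$\nabla^\top(t) \subseteq W_\top$. So $t \in W_\top$ by Lemma~\ref{lem:good},
and Lemma~\ref{lem:descent} covers the other levels. Hence all $>_i$ are
well-founded.

By Lemma~\ref{lem:approx}(1), $s \gap t$ holds if and only if $s >_\bot t$ and
$s \geq_i t$ for all $i$. So $\gap$ is well-founded. It is transitive,
AC-compatible and closed under substitutions by
Theorem~\ref{thm:properties}(1,3) and Lemma~\ref{lem:approx}(1,2). Closure under
contexts follows from Theorem~\ref{thm:properties}(4), together with
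Lemma~\ref{lem:approx}(3) for $i = \bot$.
\end{proof}

\section{The Kirby--Paris Hydra}
\label{sec:KP}

In the TRS $\xH$ of~\cite{HM25}, the constant $\h$ is a head, $\I$ is an inner
node, the AC symbol $\si$ joins siblings, and $n$ counts the rounds. The rules
are:
\begin{align*}
\m{A}(n,\I(\h)) &\nR{1} \m{A}(\m{s}(n),\h) &
\m{D}(n,\I(\I(x))) &\nR{8} \I(\m{D}(n,\I(x))) \\
\m{A}(n,\I(\h \si x)) &\nR{2} \m{A}(\m{s}(n),\I(x)) &
\m{D}(n,\I(\I(x) \si y)) &\nR{9} \I(\m{D}(n,\I(x)) \si y) \\
\m{A}(n,\I(x)) &\nR{3} \m{B}(n,\m{D}(\m{s}(n),\I(x))) &
\m{D}(n,\I(\I(\h \si x) \si y)) &\nR{10} \I(\m{C}(n,\I(x)) \si y) \\
\m{C}(\m{0},x) &\nR{4} \m{E}(x) &
\m{D}(n,\I(\I(\h \si x))) &\nR{11} \I(\m{C}(n,\I(x))) \\
\m{C}(\m{s}(n),x) &\nR{5} x \si \m{C}(n,x) &
\m{D}(n,\I(\I(\h) \si y)) &\nR{12} \I(\m{C}(n,\h) \si y) \\
\I(\m{E}(x) \si y) &\nR{6} \m{E}(\I(x \si y)) &
\m{D}(n,\I(\I(\h))) &\nR{13} \I(\m{C}(n,\h)) \\
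\I(\m{E}(x)) &\nR{7} \m{E}(\I(x)) &
\m{B}(n,\m{E}(x)) &\nR{14} \m{A}(\m{s}(n),x)
\end{align*}
We use two levels $\bot < \top$. The symbols $\m{A}$, $\m{B}$ and $\m{D}$ are
transient. The first positions of $\m{A}$, $\m{B}$, $\m{C}$, $\m{D}$ and $\m{s}$
have level $\bot$, and all other positions have level $\top$. All symbols except
$\si$ have status $\lex$, and the precedence is
\[
\m{A} > \m{B} > \m{D} > \I > \m{C} > \m{E} > \h > \m{s} > \m{0} > {\si}
\]

\begin{thm}
\label{thm:H}
$\xH \subseteq {\gap}$
\end{thm}

\begin{proof}
Let $\ell \to r$ be a rule. The only possible $\bot$-sections of $r$ are $n$ and,
in rules 1--3 and 14, $\m{s}(n)$. If $n$ occurs in $r$ then it is a proper
subterm of $\ell$, so $\ell >_\bot n$. In rules 1--3 and 14 the symbol
$\rt_\top(\ell)$ is $\I$ or $\m{E}$. So $\ell >_\top \m{s}(n)$ by (2b), and
$\ell >_\bot \m{s}(n)$ by Lemma~\ref{lem:criterion}. By the same lemma, a rule
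is therefore oriented as soon as $\ell >_\top r$.

This inequality holds for all rules except 3, 8 and 9. For rules 1, 2 and 14 it
reads $\I(\h) >_\top \h$, $\I(\h \si x) >_\top \I(x)$ and $\m{E}(x) >_\top x$.
Rule 4 uses $\m{C} > \m{E}$. Rule 5 uses $\m{C} > {\si}$ and
$\m{C}(\m{s}(n),x) >_\top \m{C}(n,x)$, which follows from $\m{s}(n) >_\bot n$ by
(2c). Rules 6 and 7 use $\I > \m{E}$ and then (2c). Since the first position of
$\m{C}$ has level $\bot$, case (2b) gives
\[
\I(\h \si x) >_\top \m{C}(n,\I(x)) \qquad\text{and}\qquad
\I(\h) >_\top \m{C}(n,\h)
\]
although $n$ does not occur on the left. Rules 10--13 follow by (2c).

For rules 3, 8 and 9 we have $\ell \approx_\top r$, so we need
$\ell >_\bot r$. For rule 3 we apply (2b) twice, with $\m{A} > \m{B}$ and
$\m{A} > \m{D}$. For rules 8 and 9 let $r = \I(r')$. Then
$\ell \approx_\top r >_\top r'$, so $\ell >_\bot r'$ by
Lemma~\ref{lem:criterion}. Hence (2b) applies with $\m{D} > \I$.
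\end{proof}

So $\xH$ is AC terminating on all terms, and the search procedure of
Theorem~\ref{thm:np} succeeds on it. In~\cite[Section~7]{HM25} it is left open
whether termination is preserved when rule 6 is replaced by
\[
\m{E}(x) \si y \nR{6'} \m{E}(x \si y)
\]

\begin{thm}
\label{thm:variant}
The TRS $\xH \cup \{6'\}$ is AC terminating.
\end{thm}

\begin{proof}
Let $\varphi$ replace every subterm $\m{E}(t)$ by $t \si \h$. This map preserves
$\ac$ and sends the two sides of rule $6'$ to AC-equal terms. In $\xH$ it only
changes rules 4, 6, 7 and 14, which become
\begin{align*}
\m{C}(\m{0},x) &\to x \si \h & \I(x \si \h \si y) &\to \I(x \si y) \si \h \\
\I(x \si \h) &\to \I(x) \si \h & \m{B}(n,x \si \h) &\to \m{A}(\m{s}(n),x)
\end{align*}
These rules decrease at level $\top$, and $x \si \h >_\top \m{s}(n)$ because
$\h > \m{s}$. As above, they are oriented by $\gap$. Hence an infinite rewrite
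sequence eventually uses rule $6'$ only. Over the integers greater than $1$,
interpret $x \si y$ as $xy$, $\m{E}(x)$ as $x+1$, and every other symbol as $2$
plus the sum of its arguments. This interpretation is strictly monotone and
respects AC, and $(x+1)y > xy + 1$. So rule $6'$ is AC terminating.
\end{proof}

\section{The Buchholz Hydra}
\label{sec:Buchholz}

We recall the game from~\cite{B87}.

\begin{defi}
A \emph{Buchholz Hydra} is a finite ordered tree in which every node except the
root has a label $v \leq \omega$, and the children of the root have label $0$.
Its \emph{heads} are the leaves other than the root. We write
$H \Rightarrow_n H'$ if $H'$ results from $H$ by choosing a head $a$ and acting
according to its label.
\begin{itemize}
\item Label $0$: Remove $a$. If its parent is not the root, add $n$ copies of
the remaining subtree at the parent next to that subtree.
\item Label $u+1$: Copy the subtree at the nearest ancestor of $a$ whose label
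is at most $u$. In the copy, change the label of the root to $u$ and that of $a$
to $0$. Replace $a$ by the result.
\item Label $\omega$: Change the label to $n+1$.
\end{itemize}
\end{defi}

A list of trees with encodings $t_1,\dots,t_k$ is encoded as
$t_k \si (\cdots \si (t_1 \si \nil))$, where $\nil$ is a constant. A tree with
root label $v$ is encoded as $\N_v(t)$, where $t$ encodes the list of its
children. We write $[H]$ for the encoding of the list of children of the root of
$H$, and $\overline{n}$ for $\m{s}^n(\m{0})$.

\begin{defi}
Let $\nu \leq \omega$. The TRS $\xB_\nu$ has the AC symbol $\si$ and the
following rules, for all $u < \nu$ and $v,w \leq \nu$:
{\allowdisplaybreaks
\begin{align*}
\m{A}(n,\N_0(\nil) \si y) &\nR{1} \m{A}(\m{s}(n),y) \\
\m{A}(n,x) &\nR{2} \m{B}(n,\m{D}(n,x)) \\
\m{D}(n,\N_v(x) \si y) &\nR{3} \N_v(\m{D}(n,x)) \si y \\
\m{D}(n,\N_v(\N_0(\nil) \si x) \si y) &\nR{4} \m{C}(n,\N_v(x)) \si y \\
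\m{C}(\m{s}(n),x) \si y &\nR{5} \m{C}(n,x) \si (x \si y) \\
\m{C}(\m{0},x) &\nR{6} \m{E}(x) \\
\m{D}(n,\N_{u+1}(\nil) \si y) &\nR{7} \m{U}_u(\m{M}_u) \si y \\
\N_w(\m{U}_u(x) \si y) &\nR{8} \m{U}_u(\N_w(x \si y)) && \text{if $u < w$} \\
\N_v(\m{U}_u(x) \si y) &\nR{9} \N_v(\m{S}_u(x \si y,x \si y))
&& \text{if $v \leq u$} \\
\m{S}_u(z,\N_w(x) \si y) &\nR{10} \N_w(\m{S}_u(z,x)) \si y
&& \text{if $u < w$} \\
\m{S}_u(z,\m{M}_u \si y) &\nR{11} \N_u(\m{T}(z)) \si y \\
\m{T}(\N_v(x) \si y) &\nR{12} \N_v(\m{T}(x)) \si y \\
\m{T}(\m{M}_u \si y) &\nR{13} \m{E}(\N_0(\nil)) \si y \\
\m{D}(\overline{m},\N_\omega(\nil) \si y) &\nR{14} \m{E}(\N_{m+1}(\nil)) \si y
&& \text{if $\nu = \omega$, for all $m < \omega$} \\
\N_v(\m{E}(x) \si y) &\nR{15} \m{E}(\N_v(x \si y)) \\
\m{B}(n,\m{E}(x) \si y) &\nR{16} \m{A}(\m{s}(n),x \si y)
\end{align*}}
\end{defi}

For $\nu < \omega$ this TRS is finite. The symbols $\m{A}$--$\m{E}$ play the
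same roles as in $\xH$. A head with label $u+1$ is replaced by the marker
$\m{M}_u$. Then $\m{U}_u$ finds the ancestor, $\m{S}_u$ carries a copy back to
the marker, and $\m{T}$ removes the marker from the copy.

\begin{thm}
\label{thm:simulation}
Let $H$ have labels at most $\nu$. If $H \Rightarrow_n H'$ then
$\m{A}(\overline{n},[H]) \to_{\xB_\nu/\AC}^+ \m{A}(\overline{n+1},[H'])$. If the
rightmost head is chosen, no AC steps are needed.
\end{thm}

\begin{proof}
Reordering siblings changes an encoding only modulo AC, so it suffices to treat
the rightmost head. If it is a child of the root, rule 1 applies. Assume it is
not.

A \emph{spine} is a context $\Box$ or $\N_v(K) \si t$ with $K$ a spine. Its
labels are the indices $v$ on the path to the hole. Rules 3 and 12 move $\m{D}$
and $\m{T}$ from the top of a spine to its hole. Rule 15 rewrites
$K[\m{E}(a) \si b]$ to the term $\m{E}(a') \si b'$ with
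$a' \si b' = K[a \si b]$. Rules 10 and 8 do the same for $\m{S}_u$ and
$\m{U}_u$, respectively, if all labels of the spine exceed $u$. In view of rules
2 and 16, it remains to rewrite $\m{D}(\overline{n},[H])$ to a term
$K[\m{E}(a) \si b]$ where $K$ is a spine and $K[a \si b] = [H']$.

For label $0$ this is done by rules 3--6, and for label $\omega$ by rules 3 and
14. For label $u+1$ we have
$[H] = K_0[\N_v(K[\N_{u+1}(\nil) \si b]) \si c]$ for spines $K_0$ and $K$, where
$v \leq u$ and all labels of $K$ exceed $u$. Put $d = K[\m{M}_u \si b]$. After
$\m{D}$ has moved down, the following steps take place inside
$K_0[\Box \si c]$:
\begin{align*}
\N_v(K[\m{D}(\overline{n},\N_{u+1}(\nil) \si b)])
&\to^+ \N_v(\m{S}_u(d,d)) && \text{by rules 7--9} \\
&\to^+ \N_v(K[\N_u(\m{T}(d)) \si b]) && \text{by rules 10 and 11} \\
&\to^+ \N_v(K[\N_u(K[\m{E}(\N_0(\nil)) \si b]) \si b])
&& \text{by rules 12 and 13}
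\end{align*}
The resulting term has the required form.
\end{proof}

To orient $\xB_\nu$ we take as levels the labels $v \leq \nu$, together with a
new least element $\bot$ and a new greatest element $\top$. The symbols $\m{A}$,
$\m{B}$, $\m{D}$ and $\m{T}$ are transient of level $\bot$, and $\m{S}_u$ is
transient of level $u$. We put $\lambda(\N_v,1) = v$ and
$\lambda(\m{C},1) = \lambda(\m{s},1) = \bot$. All positions not yet determined
have level $\top$. All symbols except $\si$ have status $\lex$. The precedence
has $\si$ as its least element and is otherwise generated by
\begin{gather*}
\N_w > \m{M}_u > \N_v \quad\text{for $v \leq u < w$} \\
\m{A} > \m{B} > \m{D} \qquad \N_0 > \m{U}_u \qquad \N_0 > \nil \qquad
\N_0 > \m{C} > \m{E} > \m{s}
\end{gather*}
It is well-founded.

\begin{thm}
\label{thm:B}
$\xB_\nu \subseteq {\gap}$ for all $\nu \leq \omega$.
\end{thm}

\begin{proof}
Let $Y$ stand for $\m{E}$ or $\m{U}_u$. Lemma~\ref{lem:criterion} gives, for all
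levels $i$,
\begin{equation}
\label{eq:all}
Y(x) \si y >_i x \si y \qquad\text{and}\qquad \N_0(\nil) \si x >_i x
\end{equation}
We distinguish three groups of rules $\ell \to r$.

\emph{Rules 2, 3, 10 and 12.} Let $k$ be the level of the transient root symbol
of $\ell$. The label that is crossed, if any, exceeds $k$, so
$\ell \approx_{k^+} r$. As $r$ has no sections of a level below $k$, it suffices
to show $\ell >_k r$. For rule 2 we apply (2b) twice. In the other rules, both
$k$-arguments $r'$ of $r$ satisfy $\ell \approx_{k^+} r >_{k^+} r'$. The only
possible $k$-section of $r'$ is the variable $n$ or $z$, which is a $k$-argument
of $\ell$. So $\ell >_k r'$ by Theorem~\ref{thm:properties}(5), and
$\ell >_k r$ by (2b).

\emph{Rule 9.} Let $t = \m{S}_u(x \si y,x \si y)$. Then
$t \approx_\top x \si y$, and the only section of $t$ of a level below $\top$ is
$x \si y$. So $\m{U}_u(x) \si y \gap t$ by \eqref{eq:all} and
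Lemma~\ref{lem:criterion}. Closure under contexts yields $\ell \gap r$.

\emph{The remaining rules.} We apply Lemma~\ref{lem:criterion} with $k = \top$.
The second column below gives an inequality from which $\ell >_\top r$ follows,
directly or by (2c) for $\si$. The third column gives the reason for it. The
last column lists the sections of $r$ of a level below $\top$, with their levels
in parentheses.
\[
\begin{array}{@{}llll@{}}
1 & \N_0(\nil) \si y >_\top y & \text{case (1)} & \m{s}(n), n~(\bot) \\
4 & \N_v(\N_0(\nil) \si x) >_\top \m{C}(n,\N_v(x))
& \N_v > \m{C},~\text{\eqref{eq:all}} & n~(\bot),~x~(v) \\
5 & \m{C}(\m{s}(n),x) >_\top \m{C}(n,x) >_\top x & \m{s}(n) >_\bot n & n~(\bot) \\
6 & \m{C}(\m{0},x) >_\top \m{E}(x) & \m{C} > \m{E} & \text{none} \\
7 & \N_{u+1}(\nil) >_\top \m{U}_u(\m{M}_u) & \N_{u+1} > \m{U}_u, \m{M}_u
& \text{none} \\
8, 15 & \N_v(Y(x) \si y) >_\top Y(\N_v(x \si y))
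& \N_v > Y,~\text{\eqref{eq:all}} & x \si y~(v) \\
11 & \m{M}_u >_\top \N_u(\m{T}(z)) & \m{M}_u > \N_u & \m{T}(z)~(u) \\
13 & \m{M}_u >_\top \m{E}(\N_0(\nil)) & \m{M}_u > \m{E}, \N_0 & \nil~(0) \\
14 & \N_\omega(\nil) >_\top \m{E}(\N_{m+1}(\nil))
& \N_\omega > \m{E}, \N_{m+1} & \nil~(m+1) \\
16 & \m{E}(x) \si y >_\top x \si y & \text{\eqref{eq:all}} & \m{s}(n), n~(\bot)
\end{array}
\]
It remains to show $\ell >_i t'$ for each listed section $t'$ of level $i$. For
$n$ and $x$ this is Theorem~\ref{thm:properties}(2). In rules 8 and 15 we have
$\ell >_v Y(x) \si y >_v x \si y$. In rule 11 we have
$\ell >_u z \approx_u \m{T}(z)$, because $\m{S}_u$ is not erased at level $u$
and $\m{T}$ is. Finally, $\ell >_\top \m{s}(n)$ in rules 1 and 16 and
$\ell >_\top \nil$ in rules 13 and 14, by (1) and (2b).
Lemma~\ref{lem:criterion} extends these inequalities to all levels.
\end{proof}

So $\xB_\nu$ is AC terminating, and with Theorem~\ref{thm:simulation} we recover
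the fact that every strategy wins. The system $\xB_\omega$ is infinite only
because labels are written as indices.

\begin{cor}
\label{cor:finite}
The system $\xB_\omega$ can be folded into an AC terminating TRS with 19 rules
that simulates all Buchholz battles.
\end{cor}

\begin{proof}
Introduce a sort of numbers with a constant $1$ and an AC symbol $+$. Represent
$m$ by a sum of $m+1$ ones, so that $\m{0}$ becomes $1$ and $\m{s}(n)$ becomes
$n+1$. Introduce a sort of labels with the terms $\omega$ and $\m{fin}(u)$ for
numbers $u$. Turn the index of $\N$ into a label argument, and the indices of
$\m{M}$, $\m{U}$ and $\m{S}$ into number arguments. Counters are numbers, and
all other positions get a third sort. The indices in the rules become variables.
For instance, rule 14 becomes
\[
\m{D}(n,\N(\omega,\nil) \si y) \to \m{E}(\N(\m{fin}(n+1),\nil)) \si y
\]
The condition $u < w$ is expressed by the two patterns $\omega$ and
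$\m{fin}(u+p)$ for $w$. The condition $v \leq u$ is expressed by the two
patterns $(\m{fin}(p),p)$ and $(\m{fin}(p),p+q)$ for $(v,u)$. This doubles rules
8--10.

Well-sorted ground terms now denote terms of $\xB_\omega$, and the rewrite steps
modulo AC correspond. Every sort is inhabited, so the sorted system is AC
terminating. No right-hand side is a variable, and for such systems sorted and
unsorted AC termination are equivalent~\cite[Corollary~3.9]{MO00}.
\end{proof}

\section{Derivational Complexity}
\label{sec:dc}

Consider the Buchholz Hydra that is a single path, with one label $0$ followed
by $n$ labels $\nu$. Let $\len_\nu(n)$ be the length of the battle
$\Rightarrow_1, \Rightarrow_2, \dots$ from this Hydra in which the rightmost head
is always chosen. We rely on the following results.

\begin{thm}[\cite{B87}]
\label{thm:buchholz}
For $0 < \nu < \omega$, every function that is provably total in $\m{ID}_\nu$ is
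eventually dominated by $\len_\nu$. The totality of $\len_\omega$ is not
provable in $\CABI$.
\end{thm}

\begin{thm}[see \cite{BFPS81}]
\label{thm:id}
Every $\Pi^0_2$ sentence that is provable in $\CA$ is provable in $\m{ID}_\nu$
for some $\nu < \omega$.
\end{thm}

The multiset and lexicographic path orders correspond to the primitive recursive
and the multiply recursive functions~\cite{H92,W95}. Here is the counterpart for
the gap path order.

\begin{thm}
\label{thm:strength}
The following statements hold.
\begin{enumerate}
\item If a finite TRS $\xR$ is oriented by a gap path order then $\CA$ proves
that $\xR$ is AC terminating, and $\dc_{\xR/\AC}$ and $\dc_\xR$ are provably
total in $\CA$.
\item Every function that is provably total in $\CA$ is eventually dominated by
$\dc_\xR$, and hence by $\dc_{\xR/\AC}$, for some finite TRS $\xR$ that is
oriented by a gap path order.
\end{enumerate}
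\end{thm}

\begin{proof}
For (1) we may assume that the signature and $\Lambda$ are finite. The relations
$>_i$ are then primitive recursive, and the proof of
Theorem~\ref{thm:properties} uses only arithmetical induction. In
Section~\ref{sec:wf}, the set $X_i$ is arithmetical in the sets $W_l$ with
$l < i$, and $W_i$ is $\Pi^1_1$ in $X_i$. So all these sets exist by finitely
many instances of $\Pi^1_1$ comprehension. The limit case of
Lemma~\ref{lem:descent} does not arise.

The remaining arguments in Section~\ref{sec:wf} are inductions for properties
that are arithmetical in these sets. They run along relations built from the
precedence, term size and the orders $(W_i,>_i)$ by lexicographic combination
and multiset extension. Already $\m{ACA}_0$ proves that these operations
preserve well-foundedness, the second by K\"onig's lemma as in~\cite{DM79}. It
also proves arithmetical induction along well-founded relations. Hence $\CA$
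proves that $\xR$ is AC terminating. The relation $\to_{\xR/\AC}$ is finitely
branching, and up to renaming there are finitely many terms of each size. So
K\"onig's lemma gives the totality of both complexity functions, whose graphs
are decidable.

For (2) let $f$ be provably total in $\CA$. We may assume that $f$ is monotone.
By Theorems~\ref{thm:id} and~\ref{thm:buchholz} there is a $\nu < \omega$ such
that $f(3n+9) < \len_\nu(n)$ for all large $n$. The TRS $\xB_\nu$ is finite, and
it is oriented by Theorem~\ref{thm:B}. If $H$ is the initial Hydra for
$\len_\nu(n)$ then $\m{A}(\overline{1},[H])$ has size $3n+7$. So
$\len_\nu(n) \leq \dc_{\xB_\nu}(3n+7)$ by Theorem~\ref{thm:simulation}. For
large $m$ choose $n$ with $3n+7 \leq m \leq 3n+9$. Then
$f(m) \leq f(3n+9) < \len_\nu(n) \leq \dc_{\xB_\nu}(m)$.
\end{proof}

With infinitely many levels the order is stronger still.

\begin{cor}
The well-foundedness of the gap path order for $\xB_\omega$ is not provable in
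$\CABI$.
\end{cor}

\begin{proof}
For this gap structure, Theorems~\ref{thm:properties}, \ref{thm:simulation}
and~\ref{thm:B} are provable in Peano arithmetic. Together with well-foundedness
they imply that $\len_\omega$ is total. Now apply Theorem~\ref{thm:buchholz}.
\end{proof}

\section{Related Work}
\label{sec:related}

A family of orders indexed by levels, the notion of section, and the method of
iterated accessible parts all come from Takeuti's ordinal diagrams~\cite{T87}.
Dershowitz and Okada~\cite{DO88} related such notation systems to path orders.
Okada~\cite{O88} used ordinal diagrams to prove that Buchholz's battle ends, and
the idea of intersecting the orders of all levels to obtain monotonicity goes
back to him. Ogawa's simple gap termination~\cite{O95} is recorded in~\cite{D02}
as a step towards Problem~100.

The closest work is that of Okada and Takahashi~\cite{OT19}. Their intersection
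order is monotone and contains gap embedding. Its closure under substitutions is
established for substitutions by numeral terms only, and their version of
Buchholz's game uses second-order pattern matching. The gap path order is closed
under all substitutions. Its transient symbols make it possible to orient the
first-order rules that carry out a deep replacement step by step, such as rules
8--13 of $\xB_\nu$. Endrullis, Klop and Overbeek~\cite{EKO21} prove termination
of the Kirby--Paris battle with a path order on unranked trees, and observe that
Buchholz's battle is beyond that order.

Case (2) of Definition~\ref{def:order} follows the pattern of the semantic path
order~\cite{KL80} and the weighted path order~\cite{YKS15}; see~\cite{BFR00} for
the monotonic version of the former and~\cite{SH26b} for a common
generalization. These frameworks take a well-founded relation or algebra as a
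parameter, and its well-foundedness has to be established separately. Here that
role is played by the order of the next level, which in turn refers to the lower
ones. The maps $\pi_i$ are level-dependent argument filterings in the sense of
Arts and Giesl~\cite{AG00}. The treatment of AC symbols follows
AC-MPO~\cite{HM25}. The choice of $\m{A}$, $\m{B}$ and $\m{D}$ as transient
symbols mirrors the ordinal algebra of that paper, which interprets them as
projections.

Zankl, Winkler and Middeldorp~\cite{ZWM15} proved termination of Touzet's
encoding of the battle automatically, and Saito and Hirokawa~\cite{SH26a} gave a
proof that combines an ordinal interpretation with a Knuth--Bendix order. Both
work with ordinals below $\varepsilon_0$. The derivation lengths of finite simply
terminating systems exhaust, but do not exceed, the Hardy functions below the
small Veblen ordinal~\cite{L04}. This ordinal is far below
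$\psi_0(\Omega_\omega)$, so no class of simplification orders has the strength
established in Theorem~\ref{thm:strength}.

\section{Conclusion}
\label{sec:conclusion}

Adding levels and transient symbols to the recursive path order keeps comparison
polynomial and raises its strength from multiple recursion to $\CA$. The
resulting order contains gap embedding, as simplification orders contain
homeomorphic embedding. Problem~100 is open-ended, and it is in this sense that
we propose the order as an answer.

We have not implemented the order. Theorem~\ref{thm:np} shows that the search
for a gap structure can be handed to a SAT solver, but its practical value
remains to be measured. AC symbols have to be minimal in the precedence, which
is why Theorem~\ref{thm:variant} needs an extra step. It would be useful to lift
this restriction. We also do not know the exact strength of the order with a
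fixed number of levels greater than one, or without transient symbols.

\begin{thebibliography}{BFPS81}
\small
\bibitem[AG00]{AG00} T.~Arts and J.~Giesl. Termination of term rewriting using
dependency pairs. \emph{Theoretical Computer Science}, 236:133--178, 2000.
\bibitem[BFPS81]{BFPS81} W.~Buchholz, S.~Feferman, W.~Pohlers, and W.~Sieg.
\emph{Iterated Inductive Definitions and Subsystems of Analysis}. Lecture Notes
in Mathematics 897. Springer, 1981.
\bibitem[BFR00]{BFR00} C.~Borralleras, M.~Ferreira, and A.~Rubio. Complete
monotonic semantic path orderings. In \emph{Proc.\ 17th CADE}, LNAI 1831, pages
346--364, 2000.
\bibitem[Buc87]{B87} W.~Buchholz. An independence result for
$(\Pi^1_1\text{-CA})+\text{BI}$. \emph{Annals of Pure and Applied Logic},
33:131--155, 1987.
\bibitem[Der82]{D82} N.~Dershowitz. Orderings for term-rewriting systems.
\emph{Theoretical Computer Science}, 17:279--301, 1982.
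\bibitem[Der02]{D02} N.~Dershowitz. Problem \#100. The RTA List of Open
Problems, 2002.
\bibitem[DM79]{DM79} N.~Dershowitz and Z.~Manna. Proving termination with
multiset orderings. \emph{Communications of the ACM}, 22:465--476, 1979.
\bibitem[DO88]{DO88} N.~Dershowitz and M.~Okada. Proof-theoretic techniques for
term rewriting theory. In \emph{Proc.\ 3rd LICS}, pages 104--111, 1988.
\bibitem[EKO21]{EKO21} J.~Endrullis, J.~W. Klop, and R.~Overbeek. Star games and
Hydras. \emph{Logical Methods in Computer Science}, 17(2), article 20, 2021.
\bibitem[HM25]{HM25} N.~Hirokawa and A.~Middeldorp. Hydra battles and AC
termination. \emph{Logical Methods in Computer Science}, 21(2), article 29, 2025.
\bibitem[Hof92]{H92} D.~Hofbauer. Termination proofs by multiset path orderings
imply primitive recursive derivation lengths. \emph{Theoretical Computer
Science}, 105:129--140, 1992.
\bibitem[KL80]{KL80} S.~Kamin and J.-J. L\'evy. Two generalizations of the
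recursive path ordering. Manuscript, University of Illinois, 1980.
\bibitem[KP82]{KP82} L.~Kirby and J.~Paris. Accessible independence results for
Peano arithmetic. \emph{Bulletin of the London Mathematical Society},
14:285--293, 1982.
\bibitem[Kri89]{K89} I.~K\v{r}\'{\i}\v{z}. Well-quasiordering finite trees with
gap-condition. Proof of Harvey Friedman's conjecture. \emph{Annals of
Mathematics}, 130:215--226, 1989.
\bibitem[Lep01]{L01} I.~Lepper. Derivation lengths and order types of
Knuth--Bendix orders. \emph{Theoretical Computer Science}, 269:433--450, 2001.
\bibitem[Lep04]{L04} I.~Lepper. Simply terminating rewrite systems with long
derivations. \emph{Archive for Mathematical Logic}, 43:1--18, 2004.
\bibitem[MO00]{MO00} A.~Middeldorp and H.~Ohsaki. Type introduction for
equational rewriting. \emph{Acta Informatica}, 36:1007--1029, 2000.
\bibitem[MS11]{MS11} G.~Moser and A.~Schnabl. Termination proofs in the
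dependency pair framework may induce multiple recursive derivational complexity.
In \emph{Proc.\ 22nd RTA}, LIPIcs 10, pages 235--250, 2011.
\bibitem[Oga95]{O95} M.~Ogawa. Simple gap termination on term graph rewriting
systems. In \emph{Theory of Rewriting Systems and Its Application}, pages
99--108, 1995.
\bibitem[Oka88]{O88} M.~Okada. Note on a proof of the extended Kirby--Paris
theorem on labeled finite trees. \emph{European Journal of Combinatorics},
9:249--253, 1988.
\bibitem[OT19]{OT19} M.~Okada and Y.~Takahashi. On quasi ordinal diagram
systems. In \emph{Proc.\ TERMGRAPH 2018}, EPTCS, 2019. arXiv:1902.02012.
\bibitem[SH26a]{SH26a} T.~Saito and N.~Hirokawa. Lexicographic combination of
reduction pairs (extended version). arXiv:2608.19683, 2026.
\bibitem[SH26b]{SH26b} T.~Saito and N.~Hirokawa. Semantic path orders are
generalized weighted path orders. arXiv:2610.39536, 2026.
\bibitem[Sim85]{S85} S.~G. Simpson. Nonprovability of certain combinatorial
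properties of finite trees. In \emph{Harvey Friedman's Research on the
Foundations of Mathematics}, pages 87--117. North-Holland, 1985.
\bibitem[Sim09]{S09} S.~G. Simpson. \emph{Subsystems of Second Order
Arithmetic}. Cambridge University Press, second edition, 2009.
\bibitem[Tak87]{T87} G.~Takeuti. \emph{Proof Theory}. North-Holland, second
edition, 1987.
\bibitem[Wei95]{W95} A.~Weiermann. Termination proofs for term rewriting systems
by lexicographic path orderings imply multiply recursive derivation lengths.
\emph{Theoretical Computer Science}, 139:355--362, 1995.
\bibitem[YKS15]{YKS15} A.~Yamada, K.~Kusakari, and T.~Sakabe. A unified ordering
for termination proving. \emph{Science of Computer Programming}, 111:110--134,
2015.
\bibitem[ZWM15]{ZWM15} H.~Zankl, S.~Winkler, and A.~Middeldorp. Beyond
polynomials and Peano arithmetic -- automation of elementary and ordinal
interpretations. \emph{Journal of Symbolic Computation}, 69:129--158, 2015.
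\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:properties}}

Throughout, $\Lambda$ is finite. Unless stated otherwise, inductions are on the
total size of the terms involved and then on the number of levels above $i$.
Cases (1) and (2) refer to Definition~\ref{def:order}. The requirement
$s >_i t'$ for all $t' \in \nabla^i(t)$ in case (2) is called the \emph{side
condition}. The six lemmas below establish the six statements in turn.

\begin{lem}
The relation $>_i$ is a strict order and compatible with $\approx_i$.
\end{lem}

\begin{proof}
Terms related by $\approx_i$ have the same $\rt_i$ and, up to $\approx_i$, the
same $i$-arguments. If that root $f$ has status $\lex$, their $j$-th arguments
are related by $\approx_{i \wedge \lambda(f,j)}$. The terms are also related by
$\approx_{i^+}$ if $i < \top$. So compatibility follows by induction.

For transitivity let $s >_i t >_i u$. We use induction.
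\begin{itemize}
\item If $s >_i t$ holds by (1) then $s' \geq_i t >_i u$ for an $i$-argument
$s'$ of $s$. So $s' >_i u$, and $s >_i u$ by (1).
\item If $s >_i t$ holds by (2) and $t >_i u$ by (1) then $s >_i t' \geq_i u$
for an $i$-argument $t'$ of $t$. So $s >_i u$.
\item Suppose both hold by (2). For $u' \in \nabla^i(u)$ we have
$s >_i t >_i u'$, which gives the side condition. If one of the two steps uses
(2a) then $s >_{i^+} u$, by the induction hypothesis or compatibility. Otherwise
$s$ and $u$ are tied above $i$. If one step uses (2b) then
$\rt_i(s) > \rt_i(u)$. If both use (2c), the lexicographic or multiset
comparisons compose. This needs transitivity only for triples of proper
subterms of $s$, $t$ and $u$.
\end{itemize}

For irreflexivity assume $t >_i t$ and use induction. In case (1) we obtain
$t' \geq_i t >_i t'$, and thus $t' >_i t'$, for an $i$-argument $t'$. In case
(2a) we have $t >_{i^+} t$. Both contradict the induction hypothesis. Case (2b)
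is impossible. So is (2c), since all $>_l$ are strict orders on the proper
subterms of $t$, and hence so are their lexicographic and multiset extensions.
\end{proof}

The second statement is obtained by applying the next lemma along a path.

\begin{lem}
\label{lem:subterm}
Let $t = f(t_1,\dots,t_n)$ and $\lambda(f,j) \geq i$. If $f$ is erased at level
$i$ then $t \approx_i t_j$. Otherwise $t >_i t_j$.
\end{lem}

\begin{proof}
If $f$ is erased then $\lambda(f,j) \geq i > \mu(f)$ forces $j = n$. Otherwise we
use downward induction on $i$. If $t_j$ is an $i$-argument, (1) applies. If not,
$f$ is an AC symbol, $\rt_i(t_j) = f$, and $\nabla^i(t_j)$ is a proper
submultiset of $\nabla^i(t)$. The side condition holds by (1). We conclude by
(2c) if $i = \top$, and by the induction hypothesis and (2a) if $i < \top$.
\end{proof}

In particular $t \geq_i t'$ for all $t' \in \nabla^i_f(t)$.

\begin{lem}
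If $s >_i t$ then $s\sigma >_i t\sigma$.
\end{lem}

\begin{proof}
We use induction and Lemma~\ref{lem:approx}(2). In case (1) we have
$s\sigma >_i s'\sigma \geq_i t\sigma$, where the first inequality follows from
Lemma~\ref{lem:subterm}.

In case (2) we have $(s\sigma)\dn{i} = (s\dn{i})\sigma$ and
$(t\sigma)\dn{i} = (t\dn{i})\sigma$. The multiset $\nabla^i(t\sigma)$ is the sum
of the non-empty multisets $\nabla^i_g(t'\sigma)$ for $t' \in \nabla^i(t)$, and
likewise for $s$. As $s\sigma >_i t'\sigma$ for all these $t'$, the side
condition holds. Conditions (2a) and (2b), ties, and lexicographic decrease are
preserved directly.

For status $\mul$ consider $s' \in \nabla^i(s)$ and $t' \in \nabla^i(t)$. If
$s' \approx_i t'$ then $\nabla^i_f(s'\sigma)$ and $\nabla^i_f(t'\sigma)$ are
equal up to $\approx_i$. If $s' >_i t'$ then $\rt_i(s')$ is a function symbol,
and it differs from $f$ if $f$ is an AC symbol. So
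$\nabla^i_f(s'\sigma) = \{s'\sigma\}$, and $s'\sigma >_i t'\sigma \geq_i u$ for
all $u \in \nabla^i_f(t'\sigma)$. Hence
$\nabla^i(s\sigma) >_i^\mul \nabla^i(t\sigma)$.
\end{proof}

The minimality of AC symbols is needed only for closure under contexts.

\begin{lem}
\label{lem:context}
Let $C = f(\dots,\Box,\dots)$ with the hole at position $j$. If $s \geq_l t$ for
all $l \leq \lambda(f,j)$ then $C[s] \geq_i C[t]$ for all $i$.
\end{lem}

\begin{proof}
We use downward induction on $i$. Suppose $f$ is erased at level $i$. If $j$ is
the last position then $C[s] \approx_i s \geq_i t \approx_i C[t]$, and otherwise
$C[s] \approx_i C[t]$. So assume that $f$ is not erased, and let
$l = i \wedge \lambda(f,j)$. If $s \approx_l t$ then $C[s] \approx_i C[t]$. It
remains to derive $C[s] >_i C[t]$ from $s >_l t$.

Let $t'$ be an $i$-argument of $C[t]$. Either it is an $i$-argument of $C[s]$,
or $l = i$ and $t' \in \nabla^i_f(t)$. In the latter case
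$C[s] >_i s >_i t \geq_i t'$. So the side condition holds. By the induction
hypothesis, either (2a) applies or $C[s]$ and $C[t]$ are tied above $i$. In the
second case we verify (2c). This is immediate unless $f$ is an AC symbol. Then
$l = i$, the terms $s$ and $t$ are tied above $i$ by Lemma~\ref{lem:approx}(3),
and we need
\[
\nabla^i_f(s) >_i^\mul \nabla^i_f(t)
\]
If $\rt_i(s) \neq f$ then $\nabla^i_f(s) = \{s\}$ and the claim follows from
$s >_i t$. Let $\rt_i(s) = f$ and consider how $s >_i t$ is derived. Case (2a) is
excluded by the tie, and (2b) by the minimality of $f$. Case (2c) is the claim.
In case (1) we have $s' \geq_i t$ for some $s' \in \nabla^i(s)$. If
$\rt_i(t) = f$ then $s'$ is strictly greater than all elements of
$\nabla^i(t)$. Otherwise $\nabla^i_f(t) = \{t\}$, and the claim holds because
$\nabla^i(s)$ has at least two elements.
\end{proof}

The last two statements connect adjacent levels.

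\begin{lem}
If $i < \top$, $s >_{i^+} t$, and $s >_i t'$ for all $i$-sections $t'$ of $t$,
then $s >_i t$.
\end{lem}

\begin{proof}
We use induction on $t$. Suppose $t\dn{i}$ is a variable $x$. Then
$t\dn{i^+} = x$, so $s >_{i^+} t$ is derived by case (1) alone and $x$ is an
$i^+$-subterm of $s$. Hence $s \geq_i x \approx_i t$. The inequality is strict,
since $s \approx_i t$ would imply $s \approx_{i^+} t$.

Otherwise we apply (2a). The term $s\dn{i}$ is not a variable, because
$s\dn{i^+}$ is not. Let $t'$ be an $i$-argument of $t$. If it is an $i$-section
then $s >_i t'$ by assumption. If not, it is an $i^+$-subterm, so
$s >_{i^+} t \geq_{i^+} t'$. The $i$-sections of $t'$ are $i$-sections of $t$,
and the induction hypothesis gives $s >_i t'$.
\end{proof}

\begin{lem}
If $i < \top$ does not occur in $s$ and $s >_i t$, then $s >_{i^+} t$.
\end{lem}

\begin{proof}
We have $\nabla^i(s) = \nabla^{i^+}(s)$ and $\pi_i(s) = \pi_{i^+}(s)$. We use
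induction on $s$. In case (1), $s' \geq_i t$ gives $s' \geq_{i^+} t$, so (1)
applies at level $i^+$. Case (2a) is the claim.

We show that (2b) and (2c) cannot occur. The term $\pi_{i^+}(t)$ arises from $t$
by repeatedly replacing a subterm with a transient root by its last argument. By
Lemmas~\ref{lem:subterm} and~\ref{lem:context}, each replacement is weakly
decreasing at every level. So $s \approx_{i^+} t$ would give
\[
t \geq_i \pi_{i^+}(t) \ac \pi_{i^+}(s) = \pi_i(s) \approx_i s
\]
which contradicts $s >_i t$.
\end{proof}

\end{document}
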